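\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{microtype,tikz,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\sub}{\mathrm{sub}_1}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=2pt}

\title{Every String Graph Obstacle Has a Short Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
String graphs are the graphs that can be represented by intersecting curves in the plane. An obstacle is a graph that is not a string graph, although all of its proper induced minors are. Chudnovsky, Eppstein, and Fischer proved that subcubic obstacles have girth less than $30$. We show that the largest girth of a subcubic obstacle is exactly eight. We also remove the restriction on the degree, by proving that every obstacle has girth at most eleven. Both proofs use a bound on the size of string graphs: a string graph with $n$ vertices, minimum degree at least two, and girth at least $g\ge5$ has at most $((g-2)n-2g)/(g-4)$ edges, however often its curves cross.
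\end{abstract}

\section{Introduction}

A graph is a \emph{string graph} if its vertices can be assigned curves in the plane so that two curves meet exactly when their vertices are adjacent. Deleting vertices and contracting edges preserves this property~\cite{KGK}, so the string graphs are determined by their \emph{obstacles}, the non-string graphs that are minimal in the induced minor order. The simplest examples come from the two forbidden minors for planarity. Write $\sub(G)$ for the graph in which every edge of $G$ is replaced by a two-edge path. Sinden~\cite{Sin} showed that $\sub(G)$ is not a string graph if $G$ is non-planar, and in one case this gives the following.

\begin{lemma}[{see \cite[Section 4.1]{CEF}}]\label{lem:k33}
The graph $\sub(K_{3,3})$ is an obstacle. It has maximum degree three and girth eight.
\end{lemma}

Unlike planar graphs, string graphs have infinitely many obstacles, as Kratochv\'il~\cite{Kra} proved. His examples are dense, which led Chudnovsky, Eppstein, and Fischer~\cite{CEF} to study how sparse an obstacle can be. They found infinitely many obstacles of girth four. In the other direction, they bounded the girth of obstacles that are \emph{subcubic}, that is, of maximum degree at most three.

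\begin{theorem}[Chudnovsky, Eppstein, and Fischer~\cite{CEF}]\label{thm:old}
The girth of a subcubic obstacle is at most $29$.
\end{theorem}

Their proof compares two densities. An obstacle has no two adjacent vertices of degree two, and so has at least $6/5$ edges per vertex, whereas a subcubic string graph of large girth has barely more edges than vertices. The second fact holds for all degrees: Fox and Pach~\cite{FP} deduced from a separator theorem that, for each $\varepsilon>0$, the $n$-vertex string graphs of sufficiently large girth have at most $(1+\varepsilon)n$ edges. Combining the two arguments bounds the girth of all obstacles by some unspecified constant. In this paper we ask what the true bounds are.

In Section~\ref{sec:general} we apply Euler's formula directly to string graphs, and obtain the following.

\begin{theorem}\label{thm:density}
If a string graph with $n$ vertices and $m$ edges has minimum degree at least two and girth at least $g\ge 5$, then $(g-4)m\le (g-2)n-2g$.
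\end{theorem}

Hence string graphs of girth at least five, six, and eight are respectively $5$-, $3$-, and $2$-degenerate, and can be colored with six, four, and three colors. Kostochka and Ne\v{s}et\v{r}il~\cite{KN} proved such coloring bounds for families of curves in which no two curves meet more than once. A refinement of the same count gives our first bound on obstacles.

\begin{theorem}\label{thm:general}
Every obstacle has girth at most $11$.
\end{theorem}

In Section~\ref{sec:subcubic} we determine the optimal constant in Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:subcubic}
Every subcubic obstacle has girth at most $8$, and this bound is attained.
\end{theorem}

Counting alone cannot prove this, because there are subcubic string graphs of girth eleven in which no two vertices of degree two are adjacent. We instead compare the representations of different contractions of an obstacle. We use the description of subcubic string graphs by matchings from~\cite{CEF}, and the parity of crossings between closed curves, which White~\cite{Whi} used to certify that certain graphs are not string graphs.

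The largest girth of an obstacle therefore lies between eight and eleven. We expect it to be eight, but we have not ruled out obstacles of girth nine, ten, or eleven with vertices of degree four or more. We also do not know whether $\sub(K_{3,3})$ is the only subcubic obstacle of girth eight.

\section{Preliminaries}

Graphs are finite and nonempty. We use the standard fact that every string graph has a representation by simple polygonal arcs with finitely many intersection points (see~\cite{Mat}). A matching $M$ of a graph $G$ is \emph{planarizing} if the graph $G/M$ obtained by contracting its edges is planar.

\begin{theorem}[{\cite[Section 4]{CEF}}]\label{thm:matching}
A graph with a planarizing matching is a string graph. Every subcubic string graph has a planarizing matching all of whose edges join two vertices of degree three.
\end{theorem}

The next lemma is noted in~\cite{CEF} for subcubic obstacles.

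\begin{lemma}\label{lem:basic}
An obstacle of girth at least five is connected, has minimum degree at least two, and has no two adjacent vertices of degree two.
\end{lemma}

\begin{proof}
Components can be represented separately. A vertex of degree one can be added to a representation as a short segment touching the arc of its neighbor. Now let $uxyv$ be a path in which $x$ and $y$ have degree two. The vertices $u$ and $v$ are nonadjacent. In a representation of the graph obtained by contracting $xy$, the arc of the new vertex has a subarc from the arc of $u$ to the arc of $v$ that meets them only at its ends. Dividing this subarc at an interior point gives arcs for $x$ and $y$.
\end{proof}

We identify a face of a $3$-connected plane graph with its boundary cycle. Recall that two such faces intersect in nothing, a vertex, or an edge, and that a face containing two adjacent vertices contains the edge between them.

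\section{Obstacles of Arbitrary Degree}\label{sec:general}

When two curves cross many times, a face of their arrangement need not correspond to a cycle of the intersection graph, so large girth does not make the faces long. We deal with this by passing to a more flexible kind of representation.

Let $G$ be a connected string graph with $n$ vertices, minimum degree at least two, and girth at least $g\ge5$. A \emph{diagram} of $G$ is a simple plane graph $D$ whose vertices are labeled by elements of $V(G)\cup E(G)$, with every label used at least once, such that:
\begin{itemize}
\item every edge of $D$ joins a vertex labeled by some $v\in V(G)$ to a vertex labeled by an edge incident with $v$; and
\item for each $v\in V(G)$, the vertices labeled by $v$ or by edges incident with $v$ induce a connected subgraph $T_v$.
\end{itemize}
The vertices with labels in $V(G)$ are \emph{pieces}, and the others are \emph{junctions}. Each piece and each edge of $D$ belongs to exactly one $T_v$, and each junction to exactly two. Since $G$ is connected, so is $D$.

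A diagram exists. In a representation by arcs, no point lies on three arcs, as $G$ has no triangle. Make each intersection point a junction, place a piece between every two consecutive junctions of an arc, and discard the loose ends of the arcs. From now on, let $D$ be a diagram with the fewest vertices and, subject to this, the fewest edges. Let $T_v$ have $j_v$ junctions and $a_v$ edges, and let $J=\frac12\sum_v j_v$ be the total number of junctions.

\begin{lemma}\label{lem:diagram}
The following hold.
\begin{enumerate}
\item No face of $D$ is incident with two distinct vertices that have the same label.
\item Each $T_v$ is a tree whose leaves are junctions, and $a_v\le 2j_v-2$.
\item $g(J-n+2)\le\sum_v a_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two vertices violating (a) could be identified across the face. After removing parallel edges, we would have a diagram with fewer vertices.

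If $T_v$ had a cycle, we could delete one of its edges, so $T_v$ is a tree. It has at least two junctions, and the path between them passes through a piece. Hence a piece that is a leaf of $T_v$ could be deleted without losing the label $v$. So each of the $p_v$ pieces of $T_v$ has degree at least two, and $2p_v\le a_v=p_v+j_v-1$. This proves (b).

A junction has a neighbor in each of its two trees, so $D$ has minimum degree at least two. If $x,y,z$ are consecutive on a facial walk, then $x\ne z$, and by (a) their labels differ. The labels along a facial walk thus form a closed walk in $\sub(G)$ that never backtracks. Such a walk contains a cycle, and so has length at least $2g$. If $D$ has $F$ faces, it follows that $gF\le|E(D)|=\sum_va_v$. Finally, Euler's formula gives
\[
F=2+\sum_v(p_v+j_v-1)-\Bigl(J+\sum_vp_v\Bigr)=J-n+2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
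By summing over components, we may assume that the graph is connected. Lemma~\ref{lem:diagram} gives $g(J-n+2)\le4J-2n$, that is, $(g-4)J\le(g-2)n-2g$. Every edge labels a junction, so $m\le J$.
\end{proof}

Taking $g=8$ gives $m\le \frac32n-4$, which has the following consequence.

\begin{corollary}\label{cor:eight}
A subcubic string graph of minimum degree at least two and girth at least eight has at least eight vertices of degree two.
\end{corollary}

For Theorem~\ref{thm:general} we account more carefully for the vertices of degree two.

\begin{lemma}\label{lem:twelve}
A string graph of minimum degree at least two and girth at least $12$ has at least $12$ edges that join two vertices of degree two.
\end{lemma}

\begin{proof}
We may assume that the graph is connected. Give each vertex $v$ the charge $6j_v-12-a_v$. By Lemma~\ref{lem:diagram}(c) with $g=12$, the charges sum to at most $-24$.

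Call $v$ \emph{thin} if $j_v=2$. A thin vertex has degree two and charge $-2$, and both of its junctions are leaves of its tree. If $v$ is not thin, then $j_v\ge 3$, and its charge is at least the number of leaves of $T_v$. Indeed, if all junctions of $T_v$ are leaves, then $T_v$ is a star and the charge is $5j_v-12\ge j_v$. Otherwise the charge is at least $4j_v-10\ge j_v-1$.

By Lemma~\ref{lem:diagram}(a), the labels of the neighbors of a junction alternate around it. So a junction that is a leaf of one of its trees is also a leaf of the other. Each vertex that is not thin can therefore send one unit to each thin neighbor and keep a nonnegative charge. Afterwards, the charge of a thin vertex is minus its number of thin neighbors. Since the total is at most $-24$, at least $12$ edges join two thin vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $G$ is an obstacle of girth at least $12$, and let $x$ be a vertex of minimum degree. By Lemma~\ref{lem:basic}, the string graph $G-x$ has minimum degree at least two. Consider the edges of $G-x$ whose ends both have degree two in $G-x$. If $x$ has degree at least three, there are none, since such an edge would form a triangle with $x$. If $x$ has degree two, then by Lemma~\ref{lem:basic} each of them is incident with a neighbor of $x$, so there are at most four. This contradicts Lemma~\ref{lem:twelve}.
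\end{proof}

The girth in Lemma~\ref{lem:twelve} cannot be lowered. The deltoidal icositetrahedron is a bipartite plane graph whose only $4$-cycles are its faces, each of which has three vertices of degree four and one of degree three. Subdivide every edge once. Then replace each vertex of degree four by two adjacent vertices, each taking a pair of opposite edges. The result has girth eleven and no adjacent vertices of degree two, and it is a string graph by Theorem~\ref{thm:matching}.

\section{Subcubic Obstacles}\label{sec:subcubic}

Throughout this section, suppose for a contradiction that $G$ is a subcubic obstacle of girth at least nine. Let $S$ be the cubic graph obtained from $G$ by suppressing the vertices of degree two. By Lemma~\ref{lem:basic}, each edge of $S$ is either \emph{short}, meaning that it is an edge of $G$, or \emph{long}, meaning that it replaces a two-edge path. Thus $S$ is connected and has girth at least five.

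For $X\subseteq V(S)$, let $d(X)$ be the number of edges of $S$ leaving $X$. If $X$ is nonempty and induces a forest, then $d(X)\ge|X|+2$. In particular, a set $X$ with $|X|\ge3$ and $d(X)\le4$ contains a cycle.

Each long edge will give a planarizing matching of $S$. We use one of these matchings to construct a plane graph with no nontrivial small cuts, and then show that the others are incompatible with its faces.

\subsection{Planarizing Matchings}

We say \emph{minimal matching} for a planarizing matching of $S$ that is minimal under inclusion.

\begin{lemma}\label{lem:long}
The following hold.
\begin{enumerate}
\item Every planarizing matching of $S$ contains a long edge.
\item Every long edge $e$ is the only long edge of some minimal matching $M_e$.
\item If $\emptyset\ne X\subsetneq V(S)$, $d(X)\le4$, and $S[X]$ has minimum degree at least two, then $S[X]$ has a long edge. In particular, $S$ has a long edge.
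\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:matching}, as $G$ is not a string graph. For (b), contract one of the two edges of $G$ that form $e$. The result is a subcubic string graph, so by Theorem~\ref{thm:matching} some planarizing matching of $S$ has no long edge other than $e$. Take a minimal one; it contains $e$ by (a). For (c), the subdivision of $S[X]$ in $G$ is a proper induced subgraph, so by Corollary~\ref{cor:eight} it has at least eight vertices of degree two. At most four of them belong to $X$. For the last claim, let $X$ consist of all vertices but one.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $M$ be a minimal matching.
\begin{enumerate}
\item In a plane embedding of $S/M$, the edges from $u$ and the edges from $v$ alternate around the vertex obtained from any $uv\in M$.
\item Any two disjoint cycles of $S$ are joined by an even number of edges of $M$.
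\end{enumerate}
\end{lemma}

\begin{proof}
If the two edges from $u$ were consecutive, we could restore the edge $uv$ without crossings, and $M\setminus\{uv\}$ would be planarizing. For (b), the two cycles become closed curves in the embedding of $S/M$. These meet precisely at the contracted edges that join the cycles, and by (a) they cross at each such point. Two closed curves in the plane cross an even number of times.
\end{proof}

\subsection{Small Cuts}

An edge cut of $S$ is \emph{cyclic} if both of its sides contain cycles. As is usual for cubic graphs~\cite{NS}, we consider a smallest side of a smallest cyclic cut.

\begin{lemma}\label{lem:cut}
Suppose that $S$ has a cyclic cut with at most four edges. Let $k$ be the least size of a cyclic cut, and let $(A,B)$ be a cyclic cut of size $k$ with $|A|$ minimum. Then:
\begin{enumerate}
\item $S[A]$ and $S[B]$ are connected and have minimum degree at least two, and the ends of the cut edges in $A$ are distinct and pairwise nonadjacent;
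\item no minimal matching contains an edge of the cut;
\item $k=4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A vertex with at most one neighbor on its own side could be moved to the other side, giving a smaller cyclic cut. So both sides have minimum degree at least two, and the cut edges have distinct ends, which we call \emph{terminals}. If a side were disconnected, one of its components would give a smaller cyclic cut. By the choice of $A$, every proper subset $X$ of $A$ with $d(X)\le k$ induces a forest. Removing two adjacent terminals from $A$ would leave a set $X$ with $|X|\ge3$ and $d(X)=k$, which is impossible.

(b) Suppose that a minimal matching $M$ contains a cut edge, with end $t\in B$. Contracting a bridge has no effect on planarity, so $k\ge2$. We first find a cycle of $S[B]$ through $t$ that contains at most three terminals.

If $t$ lies on no cycle of $S[B]$, then $S[B]-t$ has two components, and each contains a cycle. The sizes of their cuts sum to $k+1$, so one is smaller than $k$, a contradiction. Hence $t$ lies on a cycle $C$. Suppose that $k=4$ and that every cycle of $S[B]$ through $t$ contains all four terminals. The terminals divide $C$ into four arcs. No path of $S[B]$ avoiding the terminals joins two different arcs, since a shortest such path would give a cycle through $t$ that misses a terminal. So if an arc has interior vertices, the component $X$ of $S[B]$ minus the terminals that contains them has $d(X)=2$. This gives a cyclic cut of size two, which is impossible. Hence $C$ is a $4$-cycle, which is also impossible. We may therefore choose $C$ with at most three terminals.

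Let $R$ be the set of terminals in $A$ that are joined to $C$ by edges of $M$, so that $1\le|R|\le3$. By Lemma~\ref{lem:parity}(b), every cycle of $S[A]$ contains an even number of vertices of $R$. These vertices are pairwise nonadjacent and have degree two in $S[A]$. If we suppress them, the resulting edges meet every cycle evenly, and so form an edge cut. Thus $A\setminus R$ splits into sets $A_1,A_2$ with no edges between them, such that each vertex of $R$ has one neighbor in each.

We have $d(A_1)+d(A_2)=k+|R|$ and $d(A_i)\ge|R|$. Hence $d(A_i)\le k$, and both sets induce forests. It follows that
\[
|A_1|+|A_2|\le k+|R|-4\le|R|\le3,
\]
and so $|A_1||A_2|<|R|$. Two vertices of $R$ then have the same two neighbors in $A$, and $S$ has a $4$-cycle, a contradiction.

(c) By Lemma~\ref{lem:long}(c), there are long edges $e$ in $S[A]$ and $e'$ in $S[B]$. Put $M^A=M_{e'}\cap E(S[A])$ and $M^B=M_e\cap E(S[B])$. Both consist of short edges. By (b), contracting $M^A$ and all of $S[B]$ produces a minor of $S/M_{e'}$, which is planar. Likewise, contracting $M^B$ and all of $S[A]$ produces a planar graph. If $k\le3$, the cut edges have only one cyclic order up to reflection, so the two embeddings can be joined along the cut. Then $M^A\cup M^B$ is planarizing, contrary to Lemma~\ref{lem:long}(a).
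\end{proof}

\subsection{A Rooted Plane Graph}

We choose a partition $(A,B)$ of $V(S)$ and a long edge $e_0$ of $S[B]$ as follows.
\begin{description}
\item[Case I.] If $S$ has a cyclic cut with at most four edges, take $(A,B)$ from Lemma~\ref{lem:cut}, and take $e_0$ from Lemma~\ref{lem:long}(c).
\item[Case II.] Otherwise, let $e_0$ be any long edge, and let $B$ consist of its two ends.
\end{description}
In both cases $S[B]$ is connected, $d(A)=4$, and
\begin{equation}\label{eq:atom}
\text{every proper subset $X$ of $A$ with $d(X)\le4$ has at most two vertices,}
\end{equation}
since otherwise both $X$ and its complement would contain cycles. The ends in $A$ of the four cut edges are distinct and pairwise nonadjacent, by Lemma~\ref{lem:cut} in Case~I and by the girth of $S$ in Case~II. They send eight edges to the rest of $A$, so $|A|\ge7$.

Embed $S/M_{e_0}$ in the plane, and contract the image of $S[B]$ to a single vertex $O$, discarding loops. Call the resulting plane graph $H$, and call $O$ its \emph{root}. Each edge of $H$ is an edge of $S$, and so is short or long. The \emph{$3$-vertices} of $H$, those of degree three, are vertices of $S$. The \emph{$4$-vertices} are $O$ and the contracted edges of $M_{e_0}$ in $S[A]$. Except for $O$ in Case~I, every $4$-vertex is a contracted edge around which the edges alternate as in Lemma~\ref{lem:parity}(a). Since $|A|\ge7$, the graph $H$ has at least five vertices.

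A face is a \emph{root face} if it contains $O$, and is \emph{ordinary} otherwise. The \emph{defect} of a face is its number of $3$-vertices plus its number of short edges.

\begin{lemma}\label{lem:H}
The following hold.
\begin{enumerate}
\item Every edge cut of $H$ with at most four edges has a side that consists of one vertex or of two adjacent $3$-vertices.
\item $H$ is simple and $3$-connected, and no triangle contains two $3$-vertices.
\item An ordinary face of length $r$ has defect at most $3r-9$. In Case~II, a root face of length $r$ has defect at most $3r-8$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), either one side is $\{O\}$, or \eqref{eq:atom} applies to the side not containing $O$.

Two vertices joined by parallel edges would include a $4$-vertex and would violate (a). At most four edges leave a triangle with two $3$-vertices, so by (a) the rest of $H$ would consist of two $3$-vertices, giving $|A|\le4$. Now suppose that deleting at most two vertices disconnects $H$. Each remaining component has at least two vertices, and at most four edges leave one of them. By (a), this component consists of two adjacent $3$-vertices. They have a common neighbor among the deleted vertices, which we have just excluded. This proves (b).

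For (c), let the face have $p$ vertices of degree three and $s$ short edges. By alternation, the corresponding cycle of $S$ uses the contracted edge at each of the $r-p$ other vertices. These contracted edges are short, except for $e_0$. So the corresponding cycle of $G$ has length $(2r-s)+(r-p)$ for an ordinary face, and one more for a root face in Case~II. This length is at least nine.
\end{proof}

In particular, an ordinary triangle has defect zero, and an ordinary quadrilateral has defect at most three. We use part (a) in the following form.

\begin{observation}\label{obs:curve}
Let $\gamma$ be a simple closed curve that avoids the vertices of $H$ and meets its edges only in crossings.
\begin{enumerate}
\item If there are three crossings, then one side of $\gamma$ contains only a $3$-vertex.
\item If there are four crossings, then one side contains no vertex, only a $4$-vertex, or only two adjacent $3$-vertices.
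\end{enumerate}
In either case, if both sides contain vertices, then the crossed edges are distinct and are exactly the edges between the two sides.
\end{observation}

\begin{proof}
The number of edges between the sides is at most the number of crossings, and has the same parity. If both sides contain vertices, it is at least three. Now apply Lemma~\ref{lem:H}(a).
\end{proof}

Call an edge of $H$ \emph{free} if it is long and lies on no root face.

\begin{lemma}\label{lem:free}
At most two edges of an ordinary face lie on root faces. If there are two, they meet at a $3$-vertex adjacent to $O$. Moreover, $H$ has a free edge.
\end{lemma}

\begin{proof}
Let $a,a'$ be edges of an ordinary face $f$ that lie on root faces. These root faces are distinct. Draw a closed curve from $O$ through the first root face, across $a$, through $f$, across $a'$, and through the second root face back to $O$. Its sides divide $A$ into two nonempty sets. If $O$ sends two edges to each side, then \eqref{eq:atom} gives $|A|\le4$, which is false. So one set has only three edges leaving it. It is a single $3$-vertex, incident with $a$ and $a'$ and adjacent to $O$. Three such edges of $f$ would form a triangle of $3$-vertices, contrary to Lemma~\ref{lem:H}(b).

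Give a face with $b$ vertices of degree four and $p$ of degree three the charge $12-3b-2p$. If $H$ has $x$ vertices of degree four and $y$ of degree three, it has $2+x+y/2$ faces, so the charges sum to $24$. By Lemma~\ref{lem:H}(b), each of the four root faces has charge at most $4$.

For an ordinary face with $\ell$ long edges, Lemma~\ref{lem:H}(c) says that $2b+p\ge9-\ell$, and hence $3b+2p\ge\frac32(9-\ell)$. Its charge is thus at most $0$ if $\ell\le1$, and at most $1$ if $\ell=2$. Suppose that there is no free edge. Then $\ell\le2$ always, and a face with $\ell=2$ is the only ordinary face at some $3$-vertex adjacent to $O$. There are at most four such faces. The total charge is therefore at most $16+4<24$, a contradiction.
\end{proof}

Let $UV$ be an edge of a face $f$, and let $a$ and $a'$ be the other edges of $f$ at $U$ and at $V$. The \emph{flanks} of $(UV,f)$ are the faces $C$ and $C'$ across $a$ and $a'$ from $f$. Note that $V\notin C$ and $U\notin C'$.

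\begin{lemma}\label{lem:flank}
If the flanks of $(UV,f)$ share a vertex $Z$, then $f$ is a triangle whose third vertex is $Z$ or a $3$-vertex.
\end{lemma}

\begin{proof}
If $C$ and $C'$ share an edge, draw a closed curve through $f$, $C$, and $C'$ that crosses this edge, $a$, and $a'$. By Observation~\ref{obs:curve}, the side not containing $U,V$ contains only a $3$-vertex, which is an end of both $a$ and $a'$.

Otherwise, $Z$ is a $4$-vertex at which $C$ and $C'$ are opposite. Draw the curve through $Z$ instead, and move it slightly so that $Z$ is on the side of $U$ and $V$. It then crosses $a$, $a'$, and two edges at $Z$. The other side cannot consist of a $4$-vertex or of two adjacent $3$-vertices, because its two edges to $Z$ would violate Lemma~\ref{lem:H}(b). So that side contains no vertex, and $a$ and $a'$ both end at $Z$.
\end{proof}

\subsection{Comparing Two Matchings}

Fix any free edge $e$, and call an edge of $H$ \emph{marked} if it belongs to $M_e$. Thus $e$ is marked, and all other marked edges are short. By Lemma~\ref{lem:cut}(b), a marked edge can be incident with $O$ only in Case~II. If two marked edges share a vertex, then this vertex is a contracted edge, and they come from its two different ends. So it is a $4$-vertex, and they are consecutive around it.

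\begin{observation}\label{obs:triangle}
No triangular face has two marked edges. If a triangular face has a marked edge and a $3$-vertex, then the vertex opposite the marked edge is $O$, and $O$ is incident with no marked edge.
\end{observation}

\begin{proof}
An ordinary triangle has no $3$-vertex and no short edge. On a root face every marked edge is short, because $e$ is free. In Case~II a root triangle has defect at most one, and in Case~I no marked edge is incident with $O$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $UV$ be a marked edge, and let $C$ and $C'$ be disjoint faces containing $U$ and $V$, respectively. Then some marked edge incident with neither $U$ nor $V$ joins $C$ to $C'$.
\end{lemma}

\begin{proof}
The two faces give disjoint cycles of $S$, where in Case~I we replace $O$ by a path in $S[B]$. At every other $4$-vertex of the faces, the cycle contains both ends of the contracted edge. So the edges of $M_e$ joining the two cycles are exactly the marked edges joining $C$ to $C'$. By Lemma~\ref{lem:parity}(b), there is such an edge besides $UV$.

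Suppose that this edge is $UW$, with $W\in C'$. Then $UV$ and $UW$ are consecutive on a face. This face shares $V$ and $W$ with $C'$, and therefore contains an edge $VW$. It is a triangle with two marked edges, contrary to Observation~\ref{obs:triangle}. The same argument applies at $V$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=17pt,font=\small}]
\begin{scope}
\node[v] (U) at (0,.65) {$U$}; \node[v] (V) at (0,-.65) {$V$};
\node[v] (N) at (0,2) {$N$}; \node[v] (M) at (0,-2) {$N'$};
\draw[line width=2pt] (U)--(V);
\draw (U)--(N) (V)--(M) (U)--(-1.7,.65) (U)--(1.7,.65) (V)--(-1.7,-.65) (V)--(1.7,-.65);
\node at (-1,0) {$f$}; \node at (1,0) {$f'$};
\node at (-.9,1.35) {$C_1$}; \node at (.9,1.35) {$C_2$};
\node at (.9,-1.35) {$C_3$}; \node at (-.9,-1.35) {$C_4$};
\end{scope}
\begin{scope}[xshift=6.5cm]
\node[v] (U) at (0,.65) {$U$}; \node[v] (V) at (0,-.65) {$V$};
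\node[v] (N) at (0,2) {$N$}; \node[v] (M) at (0,-2) {$N'$};
\node[v] (P) at (-2.4,0) {$P$};
\draw[line width=2pt] (U)--(V) (P)--(N);
\draw (U)--(N) (V)--(M) (U)--(P) (V)--(P) (P)--(M) (U)--(1.7,.65) (V)--(1.7,-.65);
\node at (-.7,0) {$f$}; \node at (1,0) {$f'$};
\node at (-.65,1) {$C_1$}; \node at (.9,1.35) {$C_2$};
\node at (.9,-1.35) {$C_3$}; \node at (-.65,-1) {$C_4$};
\end{scope}
\end{tikzpicture}
\caption{Left: the faces around a marked edge between two $4$-vertices. Right: the three triangles found in the proof of Lemma~\ref{lem:44}. Thick edges are marked.}
\label{fig:44}
\end{figure}

\begin{lemma}\label{lem:44}
No marked edge joins two $4$-vertices, and $e$ lies on no triangular face.
\end{lemma}

\begin{proof}
Let $UV$ be a marked edge between $4$-vertices. Name the faces around it $f,C_1,C_2,f',C_3,C_4$ in cyclic order, so that $f,f'$ contain $UV$, the faces $C_1,C_2$ intersect in an edge $UN$, and $C_3,C_4$ intersect in an edge $VN'$ (Figure~\ref{fig:44}). By Lemma~\ref{lem:flank} and Observation~\ref{obs:triangle}, if $C_1$ and $C_4$ share a vertex $P$, then $P$ is a $4$-vertex and $f$ is the triangle $UVP$. In this event $P\ne N,N'$, because $H$ is simple. The same holds for a common vertex $Q$ of $C_2$ and $C_3$, with $f'$ in place of $f$.

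Let $L_1$ be a common vertex of $C_1$ and $C_3$ if there is one, and otherwise a marked edge joining them given by Lemma~\ref{lem:link}. Define $L_2$ in the same way for $C_2$ and $C_4$. Both avoid $U$ and $V$. Consider the closed curve that runs from $U$ through the interior of $C_1$, along $L_1$, through the interior of $C_3$ to $V$, and back along $VU$. It separates the interior of $C_2$ from that of $C_4$. Hence $L_1$ and $L_2$ have a common vertex $Z$, which lies on one of $C_1,C_3$ and on one of $C_2,C_4$.

No vertex lies on three of the faces $C_i$, since it would be one of $N,N'$ and also one of $P,Q$. So neither $L_1$ nor $L_2$ is a single vertex. That is,
\[
C_1\cap C_3=C_2\cap C_4=\emptyset,
\]
and $L_1,L_2$ are marked edges. In particular $N\ne N'$, the edge $L_1$ lies on neither $C_1$ nor $C_3$, and $L_2$ lies on neither $C_2$ nor $C_4$. Up to symmetry, we have the following cases.
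\begin{itemize}
\item $L_1=L_2=NN'$. This edge lies on no $C_i$, so $N$ and $N'$ are $4$-vertices, and the cycle $UVN'N$ uses two opposite edges at each of its vertices. All four vertices are ends of marked edges, so alternation holds at each of them. The cycle is therefore a $4$-cycle of $S$, which is impossible.

\item $L_1=L_2=PQ$. Then $U,V,P,Q$ induce a $K_4$, and only four edges leave it. But $N$ and $N'$ lie in different faces of this $K_4$, and by $3$-connectivity at least three edges enter each of those faces. This case is also impossible.

\item $L_1\ne L_2$ and $Z=P$. The edges at $P$ are $PU,PV,L_1,L_2$. The second edge of $C_1$ at $P$ must be $L_2$. Its other end lies in $C_1\cap C_2$, so $L_2=PN$. Similarly, $L_1=PN'$ lies on $C_4$.

\item $L_1\ne L_2$ and $Z=N$. Then $N$ is a $4$-vertex, and at least one of $L_1,L_2$ is consecutive with $NU$ around it. By symmetry, assume that this edge lies on $C_1$. It is then $L_2$, and its other end is a vertex $P$ of $C_1\cap C_4$. Write $L_1=NW$, where $W\in C_3$, and let $h$ be the face on which $L_1$ and $L_2$ are consecutive. The faces around $P$ are $f,C_1,h,C_4$. So the flanks of $(VP,C_4)$ are $C_3$ and $h$, which share $W$. By Lemma~\ref{lem:flank}, $C_4$ is the triangle $PVN'$, and $N'$ is either $W$ or a $3$-vertex. If $N'=W$, then $h$ is a triangle with two marked edges. So $N'$ is a $3$-vertex.
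\end{itemize}
In both of the possible cases, $PUV$, $PUN$, and $PVN'$ are triangular faces, $PN$ is marked, and either $PN'$ is marked or $N'$ is a $3$-vertex. By Observation~\ref{obs:triangle} applied to $PUN$, the marked edge $PN$ also joins two $4$-vertices.

If neither $PN$ nor $PN'$ is $e$, then both $PUN$ and $PVN'$ have positive defect. They are then root faces, and their only common vertex $P$ must be $O$.

Apply this first with $UV=e$. It shows that $f$ is a root face, although $e$ is free. So $e$ has an end of degree three, and therefore lies on no triangular face. It now follows that $P=O$ for \emph{every} marked edge $UV$ between $4$-vertices. Hence no such edge is incident with $O$. But $PN$ is such an edge, a contradiction.
\end{proof}

\subsection{Girth of Subcubic Obstacles}

We can now describe the faces at a free edge.

\begin{lemma}\label{lem:quad}
Let $e$ be a free edge on a face $f$. Then exactly one end of $e$ is a $4$-vertex, $f$ is a quadrilateral, and the two edges of $f$ adjacent to $e$ are long. Moreover, if the edge $e^*$ of $f$ opposite $e$ is long, then $e^*$ joins two $3$-vertices, and the other face containing $e^*$ is a quadrilateral with exactly one short edge, which is opposite $e^*$.
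\end{lemma}

\begin{proof}
Write $e=UV$, and mark edges using $M_e$. Let $a,a'$ be the other edges of $f$ at $U,V$, and let $C,C'$ be the flanks of $(e,f)$. By Lemma~\ref{lem:44}, $f$ is not a triangle, so $C$ and $C'$ are disjoint by Lemma~\ref{lem:flank}. Lemma~\ref{lem:link} gives a short marked edge $WW'$, disjoint from $e$, with $W\in C$ and $W'\in C'$. By Lemma~\ref{lem:44}, each of $e$ and $WW'$ has an end of degree three.

Draw a closed curve through $f$, across $a$, through $C$, along $WW'$, through $C'$, and across $a'$. Call its side containing $U,V$ the \emph{outside}. The two edges of $C$ at $W$ leave $W$ on different sides of the curve, and similarly at $W'$. At most five edges leave $\{W,W'\}$, so either two or three of them start on the inside.

Suppose that three do. Then one of $W,W'$ is a $4$-vertex. Move the curve slightly so that $W,W'$ are inside. It now has four crossings, so by Observation~\ref{obs:curve} the outside consists of $U$ and $V$, and both are $3$-vertices. Their third edges lie on $C$ and $C'$, and so are $UW$ and $VW'$. The second face at $e$ is then the ordinary quadrilateral $UVW'W$. It has defect at least four, which is impossible.

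So exactly one edge at each of $W,W'$ starts on the inside. Move the curve so that $W,W'$ are outside. Again there are four crossings. As $a$ and $a'$ have no common end, Observation~\ref{obs:curve} leaves two cases.
\begin{itemize}
\item The inside contains no vertex. Then $f=UVW'W$ and $e^*=WW'$ is short. This edge and two $3$-vertices already give $f$ defect three. So $a$ and $a'$ are long, and $e$ has exactly one end of degree three.

\item The inside consists of adjacent $3$-vertices $Y,Y'$, with $a=UY$ and $a'=VY'$. Then $f=UVY'Y$, and the face across $e^*=YY'$ is $q=YY'W'W$. The face $f$ has at least three $3$-vertices, so it has exactly three, and all its edges are long. The face $q$ has at least three $3$-vertices and the short edge $WW'$, so it is a root face. Hence $O$ is an end of the marked edge $WW'$, and we are in Case~II. By Lemma~\ref{lem:H}(c), $q$ has defect at most four, so $WW'$ is its only short edge.\qedhere
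\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subcubic}]
Let $e$ be any free edge, on a face $f$. The two edges of $f$ adjacent to $e$ are long and disjoint, so by Lemma~\ref{lem:free} one of them is free. Applying Lemma~\ref{lem:quad} to that edge shows that the edge of $f$ opposite $e$ is long. Thus the last conclusion of Lemma~\ref{lem:quad} holds for every free edge and both of its faces.

By Lemma~\ref{lem:free}, there is a free edge $UV$. Let $U$ be its end of degree three, and let $C$ be the face at $U$ that does not contain $UV$. Let $f=UVY'Y$ be either face containing $UV$. The edges $UY$ and $YY'$ are long and join $3$-vertices, so by Lemma~\ref{lem:quad} they are not free. They therefore lie on root faces, and by Lemma~\ref{lem:free} the long edge $VY'$ is free. Applying Lemma~\ref{lem:quad} to $VY'$ and $f$, we find that $C$ is a quadrilateral whose only short edge is opposite $UY$.

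The two choices of $f$ give two different edges $UY$ of $C$. The short edge of $C$ cannot be opposite both. This contradiction shows that there is no subcubic obstacle of girth at least nine. By Lemma~\ref{lem:k33}, girth eight is attained.
\end{proof}

\end{document}
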